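\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Linear determinacy in Fisher-KPP equations]
{Linear determinacy in Fisher-KPP equations with arbitrary L\'evy diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the solution $u$ of the Fisher-KPP equation $u_t+Au=u(1-u)$ with the solution $v$ of its linearization at $0$. When $-A$ generates a L\'evy process, we prove that
$$
\frac{\min(v,1)}{3(1+t)}\le u\le v
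$$
everywhere, for every initial datum with values in $[0,1]$. Nothing is assumed on the jump measure, the constant does not depend on the dimension, and the factor $1+t$ is optimal. As a consequence, the invasion is predicted by the linearized equation up to a delay which is logarithmic in time. We prove related bounds for general KPP nonlinearities and in periodic media.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper, $f$ is a Lipschitz function on $[0,1]$ such that
\begin{equation}\label{nonl}
f(0)=f(1)=0\quad\text{and}\quad f(s)/s\ \text{ is positive and nonincreasing in }(0,1).
\end{equation}
In particular, $f'(0)$ exists and is positive. The model case is the logistic nonlinearity $f(u)=u(1-u)$. Our aim is to compare the solution of
\begin{equation}\label{N}
\left\{\begin{array}{rcll}
u_t+Au&=&f(u)&\quad\text{in }(0,+\infty)\times\R^n,\\
u(0,\cdot)&=&u_0&\quad\text{in }\R^n,\qquad 0\le u_0\le 1,
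\end{array}\right.
\end{equation}
with the solution of the problem linearized at the unstable state,
\begin{equation}\label{L}
v_t+Av=f'(0)v,\qquad v(0,\cdot)=u_0 .
\end{equation}
Here $-A$ generates a L\'evy process. For instance, $A$ may be $-\Delta$, $(-\Delta)^\alpha$, or an operator of convolution type.

One always has $u\le v$. The converse principle, that $u$ invades the region where $v$ is large, is called linear determinacy, or the linear conjecture \cite{BMD,Mo}. It is the basis of the predictions made for long range dispersal in ecology \cite{KLD} and in physics \cite{MVV}. For $A=-\Delta$ and compactly supported data, it goes back to \cite{KPP,AW}: both $u$ and $v$ spread with speed $2\sqrt{f'(0)}$. Cabr\'e and Roquejoffre \cite{CR} established it for semigroups with a continuous kernel $p$ satisfying
\begin{equation}\label{kernel}
\frac{B^{-1}t}{(t^{\frac1{2\alpha}}+|x|)^{n+2\alpha}}\le p(t,x)\le
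\frac{B\,t}{(t^{\frac1{2\alpha}}+|x|)^{n+2\alpha}}
\end{equation}
for some $\alpha\in(0,1)$ and $B>1$. This class contains the fractional Laplacian.

\begin{theorem}[\cite{CR}]\label{CRthm}
Assume \eqref{kernel}, and let $f\in C^1([0,1])$ be concave and satisfy \eqref{nonl}.
\begin{enumerate}
\item[a)] Let $u_0\not\equiv0$ have compact support and let $\sigma_*=f'(0)/(n+2\alpha)$. As $t\to+\infty$, $u\to1$ uniformly in $\{|x|\le e^{\sigma t}\}$ if $\sigma<\sigma_*$, and $u\to0$ uniformly in $\{|x|\ge e^{\sigma t}\}$ if $\sigma>\sigma_*$.
\item[b)] If $n=1$ and $u_0$ is the Heaviside function, the same holds on the negative half-line with $\sigma_*$ replaced by $f'(0)/(2\alpha)$.
\item[c)] If, in {\rm a)}, $n=1$, $A=(-\Delta)^{1/2}$, and $f(u)=u(1-u)$, then for large $t$ each level set $\{u=\lambda\}$, $0<\lambda<1$, lies in $\{C_\lambda^{-1}e^{t/2}\le|x|\le C_\lambda e^{t/2}\}$.
\end{enumerate}
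\end{theorem}

The exponents in a) and b) are those of $v$. Part c) shows that the linear prediction is not exact, since the level sets of $v$ are at distance $\sqrt t\,e^{t/2}$. For the Laplacian, the corresponding discrepancy is the logarithmic correction of Bramson \cite{Br} and G\"artner \cite{Ga}.

The principle has since been verified in many other situations, one at a time. For fractional diffusion, sharper results and extensions to periodic media and to systems are in \cite{CCR,CY,RT}. Convolution operators with heavy tails are treated in \cite{Gar,BGHP,FKT,Hu}, those with light tails in \cite{W1,Gr,GLL}, and slowly decaying initial data in \cite{HR,FY}. To locate the front, these works assume that the kernel has an exponential moment or a regular tail, and that the datum has a prescribed type of behavior at infinity. Zlato\v s \cite{Z} proved a different kind of linearity, valid in heterogeneous media, in which $u$ is compared with other solutions of nonlinear problems. To our knowledge it was not known, even at leading order, whether \eqref{L} determines the invasion for an arbitrary kernel and an arbitrary datum.

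We show that it does, with an optimal error. We allow every L\'evy generator, that is, every operator given on test functions by
\begin{align*}
-Ag(x)={}&\operatorname{tr}(\Sigma D^2g(x))+d\cdot\nabla g(x)\\
&+\int_{\R^n}\big\{g(x+y)-g(x)-y\cdot\nabla g(x)\chi_{\{|y|\le1\}}\big\}\,\nu(dy),
\end{align*}
where $\Sigma$ is a nonnegative matrix, $d\in\R^n$, and $\int\min(1,|y|^2)\,\nu(dy)<\infty$; see \cite{Sa}. The measure $\nu$ may be singular or nonsymmetric, and it need not have any moment. We denote the semigroup by $T_t$, so that $v(t,\cdot)=e^{f'(0)t}T_tu_0$. The datum $u_0$ is any Borel function with values in $[0,1]$, and solutions are understood in the mild sense (see section~2). In some statements we assume that
\begin{equation}\label{quad}
f(s)\ge f'(0)s-Ms^2\quad\text{in }[0,1]
\end{equation}
for a constant $M$. This holds if $f\in C^2([0,1])$.

Our main result is the following pointwise inequality.

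\begin{theorem}\label{MAIN}
Let $n\ge1$, let $-A$ be any L\'evy generator, and let $u_0:\R^n\to[0,1]$ be any Borel function. Let $u$ and $v$ solve \eqref{N} and \eqref{L}.
\begin{enumerate}
\item[a)] If $f(u)=u(1-u)$, then
\begin{equation}\label{main}
\frac{\min(v,1)}{3(1+t)}\le u\le v\qquad\text{in }[0,+\infty)\times\R^n.
\end{equation}
More precisely, at every point where $tu<1$ we have
\begin{equation}\label{precise}
v\le u+\frac{tu}{(1-tu)^2}.
\end{equation}
\item[b)] If $f$ satisfies \eqref{nonl} and \eqref{quad}, then
$$
\frac{f'(0)}{3M}\,\frac{\min(v,1)}{1+f'(0)t}\le u\le v\qquad\text{in }[0,+\infty)\times\R^n.
$$
\end{enumerate}
\end{theorem}

The lower bound in \eqref{main} is optimal up to the factor $3$. Indeed, let $-Ag(x)=g(x+1)-g(x)$ in $\R$ and $u_0=\chi_{(-\infty,0]}$. Then $u=v=0$ for $x>0$, and therefore $v(t,0)=1$ and $u(t,0)=1/(1+t)$. The factor $1+t$ is also needed for the half-Laplacian, by the supersolution in \cite[Section~5]{CR}. The upper bound is asymptotically attained by small constant data.

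By McKean's formula \cite{McK}, \eqref{main} is also a statement on a binary branching L\'evy process. If $\mathcal N$ is the number of its particles in an arbitrary Borel set at time $t$, then
$$
\PP(\mathcal N\ge1)\ge\frac{\min(\E \mathcal N,1)}{3(1+t)}.
$$

Our second result does not require \eqref{quad}. It gives a lower bound of order one.

\begin{theorem}\label{LIN}
Let $A$ and $u_0$ be as in Theorem~\ref{MAIN}. Let $f$ satisfy \eqref{nonl} and $f(s)\ge bs$ in $[0,\delta]$, for some $b>0$ and $\delta\in(0,1)$. Then,
$$
u(t,x)\ge\frac{\delta}{e}\,\min\Big(\frac{e^{bt}\,T_tu_0(x)}{1+bt},\,1\Big)
\qquad\text{in }[0,+\infty)\times\R^n .
$$
\end{theorem}

Suppose that $f(s)=s$ near $0$. Theorem~\ref{LIN} then says that $u\ge\delta/e$ wherever $v\ge1+t$. For compactly supported data and $A=-\Delta$, the boundary of this region is at $|x|=2t-\frac{n+2}{2}\log t+O(1)$, which is the position found in \cite{Br,Ga}. For $n=1$ and $A=(-\Delta)^{1/2}$, it is at distance of order $e^{t/2}$, as in Theorem~\ref{CRthm}~c).

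A small solution grows by a factor $t$ in time $(\log t)/f'(0)$. Hence, Theorem~\ref{MAIN} bounds the delay of $u$ with respect to $v$. We say that $A$ is symmetric if $d=0$ and $\nu$ is even.

\begin{corollary}\label{DELAY}
Let $A$ and $u_0$ be as in Theorem~\ref{MAIN}, let $f$ satisfy \eqref{nonl} and \eqref{quad}, and let $\lambda\in(0,1)$.
\begin{enumerate}
\item[a)] There is a constant $C_\lambda$, depending only on $f$ and $\lambda$, such that
$$
u(t+\tau,\cdot)\ge\lambda\,T_\tau\min(v(t,\cdot),1)
\quad\text{if }t\ge0\text{ and }\tau\ge\frac{\log(1+f'(0)t)}{f'(0)}+C_\lambda .
$$
\item[b)] Let $A$ be symmetric and $\eps>0$. There is a time $t_0$, depending only on $A$, $f$, $\lambda$, and $\eps$, with the following property. If $t\ge t_0$ and $v(t,\cdot)\ge1$ in $B_1(x)$, then
$$
u(s,x)\ge\lambda\qquad\text{for all }s\ge t+(1+\eps)\frac{\log t}{f'(0)}.
$$
\end{enumerate}
\end{corollary}

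The coefficient $1/f'(0)$ cannot be lowered, since in Theorem~\ref{CRthm}~c) the delay is $\log t+O(1)$.

These results reduce the location of the front to a linear computation. As an illustration, write $\R^n=\R^{n_1}\times\dots\times\R^{n_\ell}$ and let $A=A_1+\dots+A_\ell$, where $A_i$ acts on the variable $x_i\in\R^{n_i}$ and has a kernel satisfying \eqref{kernel} with parameters $n_i$ and $\alpha_i$. Set
$$
m(x):=\int_{\R^n}u_0(y)\prod_{i=1}^\ell(1+|x_i-y_i|)^{-n_i-2\alpha_i}\,dy .
$$

\begin{corollary}\label{LEVEL}
Let $A$ be as above, let $f$ satisfy \eqref{nonl} and \eqref{quad}, and let $\beta=\ell+2+\sum_i n_i/(2\alpha_i)$. Then, for every Borel function $u_0:\R^n\to[0,1]$,
\begin{enumerate}
\item[a)] $u\to0$ uniformly in $\{m(x)\le t^{-\beta}e^{-f'(0)t}\}$ as $t\to+\infty$.
\item[b)] $u\to1$ uniformly in $\{m(x)\ge t^{\beta}e^{-f'(0)t}\}$ as $t\to+\infty$.
\end{enumerate}
\end{corollary}

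For $\ell=1$, this single formula gives both exponents of Theorem~\ref{CRthm}. For $\ell\ge2$, the jump measure is singular and the geometry is different. If $A=\sum_{i=1}^n(-\partial_{x_ix_i})^\alpha$ and $u_0$ has compact support, the invaded region is
$$
\prod_{i=1}^n(1+|x_i|)\le e^{\frac{f'(0)}{1+2\alpha}t},
$$
up to powers of $t$. For $n\ge2$ this set is far from convex: its exponent along an axis is $n$ times its exponent along the diagonal.

Our last result concerns periodic media. As in \cite{W2}, we state it for the period map. Let $D$ be a measurable space and let $\X=\Z^n\times D$. We call the sets $D_l=\{l\}\times D$ cells. Let $Pg(x)=\int g(y)\,P(x,dy)$ be a nonnegative kernel on $\X$ which commutes with the translations of $\Z^n$. We assume that, for some constants $\Lambda\ge1$ and $H\ge1$, we have $P1\le\Lambda$ and
\begin{equation}\label{harnack}
Pg(y)\le H\,P^2g(x)\quad\text{if }g\ge0\text{ and $x$, $y$ lie in the same cell.}
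\end{equation}
Let $Q$ be an order preserving map of the set of measurable functions $\X\to[0,1]$ into itself. We assume that, for some $M\ge1$ and $\gamma\in(0,1]$,
\begin{equation}\label{kppmap}
(1-M\|g\|_\infty^\gamma)\,Pg\le Qg\le Pg .
\end{equation}

\begin{theorem}\label{PER}
Let $P$ and $Q$ be as above and let $u_0:\X\to[0,1]$ be measurable. Set $u_N=Q^Nu_0$ and $v_N=P^Nu_0$.
\begin{enumerate}
\item[a)] There is a constant $c>0$, depending only on $\Lambda$, $H$, $M$, and $\gamma$, such that for all $N\ge1$
$$
u_N\le v_N\qquad\text{and}\qquad u_{N+3}\ge c\,N^{-1/\gamma}\min(v_N/N,\,1)\qquad\text{in }\X .
$$
\item[b)] Assume that $0$ is unstable, in the sense that $\sup_kP^k\chi_{D_0}(x_0)=+\infty$ for some $x_0\in D_0$. Then there are constants $\lambda_0>0$ and $C$, independent of $u_0$, such that for all $N\ge1$ and $x\in\X$
$$
v_N(x)\ge1\quad\Longrightarrow\quad u_k(x)\ge\lambda_0\ \text{ for all }k\ge N+C\log(N+1).
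$$
\end{enumerate}
\end{theorem}

The theorem applies, with $D=[0,1)^n$, to equations $u_t+Au=f(t,x,u)$ which are periodic in $t$ and $x$, where $A$ is either uniformly elliptic or of fractional type with measurable coefficients; see Remark~\ref{examples}. With $D=[0,1)^n\times\{1,\dots,k\}$, it applies to cooperative systems satisfying \eqref{harnack} and \eqref{kppmap}. Linear determinacy in periodic media was known for second order operators \cite{GF,W2,HNRR} and for fractional diffusion \cite{CCR}, by unrelated methods and for particular classes of data.

\begin{remark}
{\rm
Some invariance of the medium is necessary. Consider the equation $u_t-u_{xx}=\chi_{\{x<0\}}\,u(1-u)$ with $u_0=\chi_{(-\infty,0)}$. Comparison with the heat equation in the half-line gives $u(t,x)\le e^{-x^2/(4t)}$ for $x>0$. On the other hand, $v(t,ct)$ grows exponentially if $c>0$ is small. Failures of this kind are discussed in \cite{Fr}.
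}
\end{remark}

We do not claim to locate the front within a bounded error for a general operator. In the special cases where its exact position is known, such as those of \cite{Br,Gr,RT,HNRR}, those results are more precise than ours. We also do not know the optimal power of $N$ in Theorem~\ref{PER}.

The proofs use no estimate of the heat kernel and no explicit subsolution. We fix a point $(t,x)$ and run the linear evolution backwards from it. At each time, the nonlinear term absorbs part of the mass. If $K$ denotes the part that is kept and $J$ the part that is absorbed, the linear propagator $G$ satisfies $G=K+J\star G$, where $\star$ is convolution in space and time. The key observation is that $J$ can be restarted at any other point without being affected by saturation. This makes $u$, essentially, a supersolution of the renewal equation with kernel $J$. Since convolutions commute, we deduce that $v(t,x)$ is controlled by $(K\star u)(t,x)$. This is an integral over $(0,t)$ whose integrand is constant and equal to $u(t,x)$, which explains the factor $t$.

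The commutation is an analytic form of the classical argument which rotates the increments of a random walk \cite{Sp}. That argument was applied to branching random walks in \cite{McD,AR}, where paths are compared with a straight line. Here the role of the line is played by the nonlinear solution itself, and this is why no moment is needed. The use of Feynman-Kac formulas and of stopping rules for KPP equations goes back to \cite{Fr,ES}.

The paper is arranged as follows. Section~2 collects the facts we need on the semigroup. Theorem~\ref{MAIN} is proved in section~3 and Theorem~\ref{LIN} in section~4. In section~5 we deduce Corollaries~\ref{DELAY} and~\ref{LEVEL}. Section~6 contains the proof of Theorem~\ref{PER}.

\section{The semigroup: Feynman-Kac formula and comparison}

Let $(X_t)_{t\ge0}$ be the L\'evy process generated by $-A$, with $X_0=0$ and right continuous paths, and let $(\mathcal F_t)$ be its filtration. For a bounded Borel function $g$ we have
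$$
T_tg(x)=\E\,g(x+X_t).
$$
All functions below are Borel, and all equalities and inequalities between them hold at every point. We write $w(t)$ for $w(t,\cdot)$.

\subsection{Mild solutions}

Given bounded functions $g$ and $h$, the mild solution of $w_t+Aw=h$, $w(0)=g$, is
$$
w(t)=T_tg+\int_0^tT_{t-s}h(s)\,ds .
$$
We extend $f$ by $0$ outside $[0,1]$. Picard iteration in the supremum norm shows that \eqref{N} has a unique mild solution which is bounded on bounded time intervals; compare with \cite[Section~2.4]{CR}. Translates of a solution in $x$, or forwards in $t$, are again solutions.

If $c$ and $h$ are bounded, the solution of $w_t+Aw=cw+h$, $w(0)=g$, is given by the Feynman-Kac formula
\begin{equation}\label{FK}
w(t,x)=\E\Big[Z_t\,g(x+X_t)+\int_0^tZ_s\,h(t-s,x+X_s)\,ds\Big],
\end{equation}
where $Z_s=\exp\int_0^sc(t-\sigma,x+X_\sigma)\,d\sigma$. No regularity is needed here. The identity $Z_s=1+\int_0^sc(t-\sigma,x+X_\sigma)Z_s/Z_\sigma\,d\sigma$ and the Markov property show that the right hand side of \eqref{FK} is a mild solution, and uniqueness follows from Gronwall's lemma.

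\subsection{Comparison}

Let $u$ solve \eqref{N}, and let $w$ be a bounded mild solution of $w_t+Aw=h$ with $h\le f(w)$ and $w(0)\le u_0$. Since $f$ is Lipschitz, $u-w$ solves a linear equation with a bounded coefficient and with the nonnegative source $f(w)-h$. By \eqref{FK}, $w\le u$. The same holds with all inequalities reversed. In particular, $0\le u\le1$.

Moreover, $u$ solves a linear equation with coefficient $f(u)/u\in[0,f'(0)]$. Hence, \eqref{FK} gives
\begin{equation}\label{easy}
T_tu_0\le u(t)\le v(t).
\end{equation}

For $\eta\in(0,1)$, let $\varphi_\eta$ be the solution of $\varphi'=f(\varphi)$, $\varphi(0)=\eta$. It increases to $1$.

\begin{lemma}\label{ODE}
Let $u$ solve \eqref{N}. If $u(t)\ge\eta g$, where $0\le g\le1$ and $\eta\in(0,1)$, then $u(t+\tau)\ge\varphi_\eta(\tau)\,T_\tau g$ for all $\tau\ge0$.
\end{lemma}

\begin{proof}
The function $w(\tau)=\varphi_\eta(\tau)T_\tau g$ solves $w_\tau+Aw=(f(\varphi_\eta)/\varphi_\eta)w$. Since $0\le w\le\varphi_\eta$, the right hand side is at most $f(w)$ by \eqref{nonl}. We conclude by comparison.
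\end{proof}

\subsection{A lower bound in the symmetric case}

The following standard fact is used only in Corollary~\ref{DELAY}~b).

\begin{lemma}\label{RETURN}
Let $A$ be symmetric. For every $\sigma>0$ there exists $c>0$ such that $\PP(|X_s|<1/2)\ge ce^{-\sigma s}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
We have $\E e^{i\xi\cdot X_s}=e^{-s\Psi(\xi)}$, where $\Psi$ is real, continuous, and $\Psi(0)=0$. Take a smooth even function $\zeta\ge0$, $\zeta\not\equiv0$, with support in $B_{1/4}$. Then
$$
\E(\zeta*\zeta)(X_s)=(2\pi)^{-n}\int_{\R^n}\hat\zeta^{\,2}e^{-s\Psi}\,d\xi
\ge(2\pi)^{-n}e^{-\sigma s}\int_{\{\Psi<\sigma\}}\hat\zeta^{\,2}\,d\xi .
$$
The last integral is positive, and $\zeta*\zeta\le C\chi_{B_{1/2}}$.
\end{proof}

\section{The logistic nonlinearity}

In this section $f(u)=u(1-u)$, except in the proof of Theorem~\ref{MAIN}~b). By translation invariance, it suffices to prove \eqref{precise} at a point $(t,0)$, with $t>0$. We fix such a point and set
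$$
\eps:=u(t,0),\qquad \eta:=t\eps<1 .
$$
If $\eps=0$, then $v(t,0)=0$ by \eqref{easy}. Thus, we assume that $\eps>0$.

For $0\le s\le t$, define
$$
W_s:=\exp\int_0^s\big(1-u(t-\sigma,X_\sigma)\big)\,d\sigma,\qquad Y_s:=W_s\,u(t-s,X_s).
$$
Since $u_t+Au=(1-u)u$, formula \eqref{FK} and the Markov property give
\begin{equation}\label{mart}
\E[Y_t\mid\mathcal F_s]=Y_s\quad\text{and}\quad \E Y_s=\eps\qquad\text{for }0\le s\le t.
\end{equation}
Let $\E^*$ denote expectation for the probability with density $Y_t/\eps$. Then $\eps\,\E^*F=\E[Y_sF]$ for every bounded $\mathcal F_s$-measurable variable $F$.

We introduce three families of operators:
\begin{gather*}
G_sg:=e^sT_sg,\qquad K_sg(z):=\E[W_s\,g(z+X_s)],\\
J_sg(z):=\E[Y_s\,g(z+X_s)]=\eps\,\E^*g(z+X_s).
\end{gather*}
Note that the weights $W_s$ and $Y_s$ do not depend on $z$. Hence, all these operators are convolutions with finite nonnegative measures, and they commute with each other. By \eqref{mart},
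\begin{equation}\label{const}
\big(K_su(t-s)\big)(0)=\eps\qquad\text{for }0\le s\le t.
\end{equation}

\begin{lemma}\label{DUH}
For $0\le r\le t$, we have $G_r=K_r+\int_0^rJ_s\,G_{r-s}\,ds$.
\end{lemma}

\begin{proof}
The derivative of $s\mapsto W_se^{r-s}$ is $-Y_se^{r-s}$ almost everywhere. Hence
$$
e^r=W_r+\int_0^rY_se^{r-s}\,ds .
$$
We multiply by $g(z+X_r)$, take expectations, and use the Markov property at time $s$.
\end{proof}

The next lemma is the key step. The measure $\E^*$ was built from the single point $(t,0)$, but it gives a lower bound for $u$ at every point.

\begin{lemma}\label{KEY}
For all $0\le r\le t$ and $z\in\R^n$,
$$
u(r,z)\ge\eps\,\E^*\Big[1-\big(1-u_0(z+X_r)\big)\exp\Big(-\int_0^ru(r-s,z+X_s)\,ds\Big)\Big].
$$
\end{lemma}

\begin{proof}
Consider $\tilde u(s,y):=u(t-r+s,y-z)$ for $0\le s\le r$. It solves the logistic equation, and
$$
\tilde u(r,z)=\eps,\qquad \tilde u(r-s,z+X_s)=u(t-s,X_s).
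$$
The difference $w=u-\tilde u$ solves $w_t+Aw=(1-\tilde u-u)w$. Writing $I=\int_0^ru(r-s,z+X_s)\,ds$, we obtain from \eqref{FK} that
$$
u(r,z)-\eps=\E\Big[W_r\,e^{-I}\big(u_0(z+X_r)-u(t-r,X_r)\big)\Big].
$$
For $\theta,\theta'\in[0,1]$ we have $\theta-\theta'\ge-\theta'(1-\theta)$. Therefore,
$$
u(r,z)\ge\eps-\E\Big[Y_r\,e^{-I}\big(1-u_0(z+X_r)\big)\Big],
$$
which is the claim.
\end{proof}

A concave change of unknown turns this inequality into a linear one.

\begin{lemma}\label{RENEW}
There is a function $q$ on $[0,t]\times\R^n$ such that $0\le q\le(1-\eta)^{-2}u$ and
\begin{equation}\label{renew}
q(r)-\int_0^rJ_s\,q(r-s)\,ds\ge J_ru_0\qquad\text{for }0\le r\le t .
\end{equation}
\end{lemma}

\begin{proof}
Define
$$
\rho:=\min(u/\eps,1),\qquad
\Phi(\xi):=\frac{\xi}{(1-\eta)(1-\eta+\eta\xi)},\qquad q:=\eps\,\Phi(\rho).
$$
The function $\Phi$ is increasing and concave in $[0,1]$, and $0\le\Phi(\xi)\le(1-\eta)^{-2}\xi$. This gives the bounds on $q$. Moreover, for $0\le\omega\le\eta$,
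\begin{equation}\label{phi}
\begin{split}
\Phi(1)&=1+\eta\,\Phi(1)\ge1+\eta\,\Phi(\omega/\eta),\\
\Phi(1-e^{-\omega})&\ge\Phi\Big(\frac{\omega}{1+\omega}\Big)
=\frac{\omega}{(1-\eta)(1-\eta+\omega)}=\eta\,\Phi(\omega/\eta).
\end{split}
\end{equation}

Fix $(r,z)$ and consider the random variables
$$
\theta:=u_0(z+X_r)\in[0,1],\qquad
\omega:=\eps\int_0^r\rho(r-s,z+X_s)\,ds\in[0,\eta].
$$
We use Lemma~\ref{KEY}, the inequality $u\ge\eps\rho$, and the fact that the expectation in that lemma is at most $1$. We get
$$
\rho(r,z)\ge\E^*\big[\theta+(1-\theta)(1-e^{-\omega})\big].
$$
By the concavity of $\Phi$ and \eqref{phi},
$$
\Phi(\rho(r,z))\ge\E^*\big[\theta\,\Phi(1)+(1-\theta)\,\Phi(1-e^{-\omega})\big]
\ge\E^*\big[\theta+\eta\,\Phi(\omega/\eta)\big].
$$
Now, $\omega/\eta$ is the average over $s\in(0,t)$ of the function equal to $\rho(r-s,z+X_s)$ for $s<r$ and to $0$ for $s>r$. Since $\Phi(0)=0$, Jensen's inequality gives
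$$
\eta\,\Phi(\omega/\eta)\ge\frac{\eta}{t}\int_0^r\Phi\big(\rho(r-s,z+X_s)\big)\,ds
=\int_0^rq(r-s,z+X_s)\,ds .
$$
Multiplying by $\eps$, we conclude that
$$
q(r,z)\ge\eps\,\E^*\Big[u_0(z+X_r)+\int_0^rq(r-s,z+X_s)\,ds\Big],
$$
which is \eqref{renew}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}]
The upper bounds are contained in \eqref{easy}. To prove \eqref{precise}, we apply $G_{t-r}$ to \eqref{renew} and integrate in $r\in(0,t)$. Since the operators commute, Fubini's theorem and Lemma~\ref{DUH} show that the left hand side becomes
$$
\int_0^t\Big(G_\sigma-\int_0^\sigma J_s\,G_{\sigma-s}\,ds\Big)q(t-\sigma)\,d\sigma
=\int_0^tK_\sigma\,q(t-\sigma)\,d\sigma .
$$
For the same reasons, the right hand side becomes
$$
\int_0^tJ_r\,G_{t-r}u_0\,dr=G_tu_0-K_tu_0=v(t)-K_tu_0 .
$$
We evaluate at the origin, and use $q\le(1-\eta)^{-2}u$ and \eqref{const}. This yields
$$
v(t,0)-\eps\le\frac{t\eps}{(1-\eta)^2},
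$$
which is \eqref{precise}.

Suppose now that the lower bound in \eqref{main} fails at some point. There we have $v>0$ and $tu<1/3$. By \eqref{precise}, $v\le\frac94(1+t)u<\frac34v$, a contradiction. This proves a).

For b), let $a=f'(0)$ and let $\tilde u$ solve $\tilde u_t+A\tilde u=a\tilde u(1-\tilde u)$ with datum $u_0$. Part a), applied to the L\'evy generator $-A/a$ and the function $\tilde u(t/a,x)$, gives
$$
\tilde u\ge\frac{\min(v,1)}{3(1+at)}.
$$
Taking $s=1$ in \eqref{quad}, we see that $M\ge a$. Thus $w=(a/M)\tilde u$ takes values in $[0,1]$ and satisfies $w(0)\le u_0$ and $w_t+Aw=aw-Mw^2\le f(w)$. By comparison, $u\ge w$.
\end{proof}

\section{Nonlinearities with a linear lower bound}

Here we use a discrete version of the previous argument, in which the linear evolution is truncated at the level $1$. We present it in a setting which will also serve for periodic media.

Let $\Gamma$ be $\R^n$ or $\Z^n$, let $D$ be a measurable space, and let $\X=\Gamma\times D$. The group $\Gamma$ acts on the first factor, and we write $x+l$ for the translate of $x\in\X$ by $l\in\Gamma$. As before, $D_0=\{0\}\times D$. Let $P$ be a nonnegative kernel on $\X$, with $P1$ bounded, which commutes with translations. A \emph{truncated orbit} is a sequence of measurable functions such that
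$$
0\le w_0\le1\qquad\text{and}\qquad w_{k+1}=\min(Pw_k,1)\quad\text{for }k\ge0 .
$$

Fix a truncated orbit $(w_k)$ and an integer $L\ge1$, and assume that
\begin{equation}\label{unsat}
w_L<1\quad\text{in }D_0 .
\end{equation}
For $1\le j<L$, let $\chi_j$ be the indicator function of $\{w_{L-j}<1\}$, and let $\chi_L\equiv1$. We then have
\begin{equation}\label{chi}
\chi_j\,Pw_{L-j-1}=\chi_j\,w_{L-j}\quad\text{if }1\le j<L,
\end{equation}
and $w_{L-j}=1$ wherever $\chi_j=0$.

Regarding the $\chi_j$ as multiplication operators, we define, for $y\in D_0$ and $1\le j\le L$,
\begin{align*}
K_jg(y)&:=\big(P\chi_1\cdots P\chi_{j-1}\,P\chi_j\,g\big)(y),\\
J_jg(y)&:=\big(P\chi_1\cdots P\chi_{j-1}\,P(1-\chi_j)\,g\big)(y).
\end{align*}
We extend these kernels to $\X$ so that they commute with translations. That is, $K_jg(y+l):=K_j(g(\cdot+l))(y)$ for $y\in D_0$, and similarly for $J_j$. Finally, we set
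$$
K_0=R_0:=\mathrm{Id},\qquad R_r:=\sum_{i=1}^rJ_i\,R_{r-i}\quad\text{for }1\le r\le L .
$$

\begin{lemma}\label{DISC}
Under assumption \eqref{unsat}, we have:
\begin{enumerate}
\item[a)] $P^N=\sum_{r=0}^NR_r\,K_{N-r}$ for $0\le N\le L$.
\item[b)] $K_jw_{L-j}+\sum_{i=1}^jJ_i1=w_L$ in $D_0$, for $0\le j\le L$.
\item[c)] $R_r\tilde w_0\le\tilde w_r$ in $\X$, for $0\le r\le L$ and for every truncated orbit $(\tilde w_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $K_{j-1}P=K_j+J_j$ holds in $D_0$, and hence in $\X$ by translation. It follows that $P^N=K_N+\sum_{i=1}^NJ_iP^{N-i}$. This gives a) by induction on $N$.

Next, let $0\le j<L$. In $D_0$ we have $K_jw_{L-j}=K_jPw_{L-j-1}$, by \eqref{unsat} if $j=0$ and by \eqref{chi} if $j\ge1$. Therefore,
$$
K_jw_{L-j}=K_{j+1}w_{L-j-1}+J_{j+1}w_{L-j-1}=K_{j+1}w_{L-j-1}+J_{j+1}1\quad\text{in }D_0 .
$$
This proves b).

Part c) follows by induction on $r$ from the inequality
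\begin{equation}\label{super}
\sum_{i=1}^rJ_i\,\tilde w_{r-i}\le\tilde w_r\qquad\text{for }1\le r\le L .
\end{equation}
Translates of truncated orbits are truncated orbits. Thus, it suffices to prove \eqref{super} in $D_0$. Set $\psi_r:=(1-\chi_r)\tilde w_0$ and
$$
\psi_j:=(1-\chi_j)\,\tilde w_{r-j}+\chi_j\,P\psi_{j+1}\qquad\text{for }1\le j<r .
$$
Expanding this recursion, we see that the left hand side of \eqref{super} equals $P\psi_1$ in $D_0$. We claim that
\begin{equation}\label{both}
\psi_j\le\min(w_{L-j},\tilde w_{r-j})\qquad\text{in }\X,\text{ for }1\le j\le r .
\end{equation}
Where $\chi_j=0$, we have $\psi_j=\tilde w_{r-j}\le1=w_{L-j}$, and \eqref{both} holds. Where $\chi_j=1$, it is obvious for $j=r$. For $j<r$ we argue by downward induction. At such points, \eqref{chi} gives
$$
\psi_j=P\psi_{j+1}\le Pw_{L-j-1}=w_{L-j}\le1 .
$$
Since also $\psi_j\le P\tilde w_{r-j-1}$, we deduce that $\psi_j\le\min(P\tilde w_{r-j-1},1)=\tilde w_{r-j}$. This proves \eqref{both}.

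In the same way, in $D_0$ we have $P\psi_1\le Pw_{L-1}=w_L<1$ and $P\psi_1\le P\tilde w_{r-1}$. Hence $P\psi_1\le\tilde w_r$, which is \eqref{super}.
\end{proof}

\begin{proposition}\label{GROUP}
Let $P$ be the convolution with a finite nonnegative measure on $\R^n$. Then every truncated orbit satisfies
$$
w_N\ge\min\big(P^Nw_0/N,\,1\big)\qquad\text{for all }N\ge1 .
$$
\end{proposition}

\begin{proof}
It suffices to prove the inequality at the origin, and we may assume that $w_N(0)<1$. We use Lemma~\ref{DISC} with $\Gamma=\R^n$, $D$ a single point, and $L=N$. All the operators are now convolutions, and they commute. By a),
$$
P^Nw_0(0)=\sum_{r=0}^NK_{N-r}R_rw_0(0).
$$
For $1\le r\le N-1$, parts c) and b) give $K_{N-r}R_rw_0(0)\le K_{N-r}w_r(0)\le w_N(0)$. By c), we also have $R_Nw_0=\sum_iJ_iR_{N-i}w_0\le\sum_iJ_i1$. Hence the two remaining terms satisfy
$$
K_Nw_0(0)+R_Nw_0(0)\le K_Nw_0(0)+\sum_{i=1}^NJ_i1(0)=w_N(0).
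$$
Adding up, we obtain $P^Nw_0(0)\le Nw_N(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LIN}]
The case $t=0$ is clear. For $t>0$, let $N=\lceil bt\rceil$, $h=t/N$, and $P=e^{bh}T_h$. Note that $bh\le1$ and $N\le1+bt$.

If $0\le g\le\delta/e$, then $z(s)=e^{bs}T_sg$ takes values in $[0,\delta]$ for $0\le s\le h$. Thus $z_s+Az=bz\le f(z)$ in this time interval. By comparison, $u(kh)\ge g$ implies $u((k+1)h)\ge Pg$.

Let $(w_k)$ be the truncated orbit with $w_0=u_0$. By induction, $u(kh)\ge(\delta/e)w_k$ for all $k$. Since $P^Nw_0=e^{bt}T_tu_0$, the theorem follows from Proposition~\ref{GROUP}.
\end{proof}

\section{Time delay and level set bounds}

In this section we write $a=f'(0)$.

\begin{proof}[Proof of Corollary~\ref{DELAY}]
By Theorem~\ref{MAIN}~b),
\begin{equation}\label{start}
u(t)\ge\eta\,\min(v(t),1),\qquad\text{where }\eta:=\frac{a}{3M(1+at)}.
\end{equation}
By \eqref{nonl} and \eqref{quad}, we have $1/f(s)\le1/(as)+C$ in $(0,\lambda]$, with $C$ depending only on $f$ and $\lambda$. Hence $\varphi_\eta(\tau)\ge\lambda$ as soon as $\tau\ge a^{-1}\log(1/\eta)+C$. Part a) now follows from Lemma~\ref{ODE}.

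For b), we may take $x=0$, so that $u(t)\ge\eta\chi_{B_1}$ by \eqref{start}. Choose $b<a$ and $\sigma>0$ such that
\begin{equation}\label{choice}
(b-2\sigma)(1+\eps)>a .
\end{equation}
Choose $\delta\in(0,1)$ such that $f(s)\ge bs$ in $[0,\delta]$, and then $\tau_0>0$ such that $\varphi_{\delta/e}(\tau_0)\ge\sqrt\lambda$.

The function $\pi(y):=\PP(|X_{\tau_0}-y|<1/2)$ is positive on the support of the law of $X_{\tau_0}$. Thus there exists $\pi_0>0$ such that the set $E:=\{\pi\ge\pi_0\}$ satisfies $\PP(X_{\tau_0}\in E)\ge\sqrt\lambda$. Let $y\in E$ and $r\ge\tau_0$. By the independence of increments, symmetry, and Lemma~\ref{RETURN},
$$
T_r\chi_{B_1}(y)\ge\PP(|y+X_{\tau_0}|<1/2)\;\PP(|X_{r-\tau_0}|<1/2)\ge c\,e^{-\sigma r}.
$$
Since $1+br\le Ce^{\sigma r}$, we deduce that, for $t\ge1$,
$$
\frac{e^{br}\,T_r(u(t))(y)}{1+br}\ge\frac{c'}{t}\,e^{(b-2\sigma)r}.
$$
By \eqref{choice}, the right hand side is at least $1$ if $t$ is large and $r\ge(1+\eps)a^{-1}\log t-\tau_0$. For such $t$ and $r$, Theorem~\ref{LIN}, applied with initial time $t$, gives $u(t+r)\ge(\delta/e)\chi_E$. Finally, by Lemma~\ref{ODE},
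$$
u(t+r+\tau_0,0)\ge\sqrt\lambda\;\PP(X_{\tau_0}\in E)\ge\lambda .
$$
None of the constants depends on $u_0$ or on $x$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{LEVEL}]
The kernel of $T_t$ is the product of the kernels associated with the $A_i$. Let $\beta_0=\sum_in_i/(2\alpha_i)$. For $t\ge1$ and $\xi\ge0$, we have $1+\xi\le t^{1/(2\alpha_i)}+\xi\le t^{1/(2\alpha_i)}(1+\xi)$. Hence \eqref{kernel} gives
\begin{equation}\label{linear}
c\,t^{-\beta_0}e^{at}m(x)\le v(t,x)\le C\,t^{\ell}e^{at}m(x)\qquad\text{for }t\ge1 .
\end{equation}
Part a) follows from the upper bound and $u\le v$.

For b), fix $\lambda\in(0,1)$ and let
$$
\tau=a^{-1}\log(1+at)+C_\lambda,\qquad s=t-\tau,\qquad R=(\log t)^{1/\min_i\alpha_i}.
$$
By the upper bound in \eqref{kernel}, $\PP(|X_\tau|\le R)\to1$ as $t\to+\infty$. By the definition of $m$, we have $m(x+y)\ge(1+|y|)^{-n-2\ell}m(x)$. Therefore, if $m(x)\ge t^\beta e^{-at}$ and $|y|\le R$, then \eqref{linear} yields
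$$
v(s,x+y)\ge c_\lambda\,t^{\beta-\beta_0-1}(1+R)^{-n-2\ell}\ge1
$$
for $t$ large. By Corollary~\ref{DELAY}~a), $u(t,x)\ge\lambda\,\PP(|X_\tau|\le R)$ for all these $x$. Since $\lambda$ is arbitrary, b) follows.
\end{proof}

\begin{remark}
{\rm
If $f$ satisfies only \eqref{nonl}, then Corollary~\ref{LEVEL} holds with $t^{\pm\beta}$ replaced by $e^{\pm\eps t}$, for every $\eps>0$. To see this, take a positive $b\in(a-\eps,a)$ and a corresponding $\delta$. Then fix $\tau$ and $R$ such that $\varphi_{\delta/e}(\tau)$ and $\PP(|X_\tau|\le R)$ are close to $1$. If $m(x)\ge e^{(\eps-a)t}$ and $t$ is large, Theorem~\ref{LIN} and \eqref{linear} give $u(t-\tau)\ge\delta/e$ in $\overline{B}_R(x)$, and Lemma~\ref{ODE} applies. This recovers parts a) and b) of Theorem~\ref{CRthm} under their original hypotheses.
}
\end{remark}

\section{Periodic media}

We return to the setting of section~4, now with $\Gamma=\Z^n$. The operators $R_r$ and $K_s$ no longer commute. The Harnack inequality \eqref{harnack} allows us to exchange them, at the price of a constant and of three time steps. For $x\in\X$, we denote by $[x]\in\Z^n$ its first component.

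\begin{proposition}\label{PERDISC}
Let $P$ commute with the translations of $\Z^n$ and satisfy $P1\le\Lambda$ and \eqref{harnack}. Let $\Theta=H\Lambda^2$. Then every truncated orbit satisfies
$$
w_{N+3}\ge\frac1{\Lambda\Theta^3}\,\min\big(P^Nw_0/N,\,1\big)\qquad\text{for all }N\ge1 .
$$
\end{proposition}

\begin{proof}
Since $Pw_k\le\Lambda$ and $\Lambda\ge1$, we have
\begin{equation}\label{lam}
Pw_k\le\Lambda\,w_{k+1}\qquad\text{for }k\ge0 .
\end{equation}
If $k\ge1$ and $x$, $y$ lie in the same cell, then \eqref{harnack} and \eqref{lam} give
\begin{equation}\label{hw}
w_k(y)\le Pw_{k-1}(y)\le H\,P^2w_{k-1}(x)\le\Theta\,w_{k+1}(x).
\end{equation}

It suffices to prove the proposition at a point $x\in D_0$. Let $L=N+2$. If $w_L(y)=1$ for some $y\in D_0$, then $w_{N+3}(x)\ge1/\Theta$ by \eqref{hw}, and we are done. Otherwise \eqref{unsat} holds. By \eqref{lam} and Lemma~\ref{DISC}~a),
$$
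P^Nw_0(x)\le\Lambda\,P^{N-1}w_1(x)=\Lambda\sum_{r+s=N-1}R_rK_sw_1(x).
$$
The sum has $N$ terms. Hence, it is enough to show that
\begin{equation}\label{term}
R_rK_sw_1(x)\le\Theta^3\,w_{N+3}(x)\qquad\text{if }r+s=N-1 .
\end{equation}

If $s=0$, Lemma~\ref{DISC}~c), applied to the orbit $(w_{k+1})$, gives $R_{N-1}w_1(x)\le w_N(x)$. We then use \eqref{hw} three times.

Let now $s\ge1$. Define a measure $\kappa$ on $\X$ by
$$
\int g\,d\kappa:=\big(P\,P\chi_1\cdots P\chi_s\,g\big)(x).
$$
By \eqref{harnack}, we have $K_sg(y)\le H\int g\,d\kappa$ for all $y\in D_0$ and $g\ge0$. Using \eqref{chi} repeatedly, and then \eqref{lam}, we also find
\begin{equation}\label{kappa}
\int w_{L-s}\,d\kappa\le P^2w_{L-1}(x)\le\Lambda^2\,w_{L+1}(x).
\end{equation}

For $y$ and $z$ in $\X$, the points $z+[y]$ and $y+[z]$ lie in the same cell. Since $K_s$ commutes with translations, \eqref{hw} gives, for every $y\in\X$,
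$$
K_sw_1(y)\le H\int w_1(z+[y])\,\kappa(dz)\le H\Theta\int w_2(y+[z])\,\kappa(dz).
$$
We integrate in $y$ against $R_r(x,dy)$. We use that $R_r$ commutes with translations, and Lemma~\ref{DISC}~c) for the orbit $(w_{k+2})$. This leads to
$$
R_rK_sw_1(x)\le H\Theta\int R_rw_2(x+[z])\,\kappa(dz)\le H\Theta\int w_{r+2}(x+[z])\,\kappa(dz).
$$
The points $x+[z]$ and $z$ lie in the same cell. By \eqref{hw}, the last expression is at most $H\Theta^2\int w_{r+3}\,d\kappa$. Since $r+3=L-s$ and $L+1=N+3$, \eqref{kappa} yields \eqref{term}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PER}]
The inequality $u_N\le v_N$ follows from \eqref{kppmap} by induction. For the lower bound, fix $N\ge1$ and set
$$
\delta=(2MN)^{-1/\gamma},\qquad \tilde P=\Big(1-\frac1{2N}\Big)P .
$$
The kernel $\tilde P$ satisfies $\tilde P1\le\Lambda$, as well as \eqref{harnack} with constant $2H$. Moreover, $\tilde P^N\ge\frac12P^N$. Let $(w_k)$ be the truncated orbit of $\tilde P$ with $w_0=u_0$. By \eqref{kppmap}, $Q(\delta w_k)\ge\delta\tilde Pw_k\ge\delta w_{k+1}$. Since $Q$ preserves order, $u_k\ge\delta w_k$ for all $k$. Part a) now follows from Proposition~\ref{PERDISC}.

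We turn to b). Take $k\ge1$ such that $P^k\chi_{D_0}(x_0)\ge4H$, and let $k_0=k+1$. By \eqref{harnack} and translation, $P^{k_0}\chi\ge4\chi$ whenever $\chi$ is the indicator function of a cell. Note that $Q^j(\eta\chi)\le\Lambda^j\eta$. Hence \eqref{kppmap} shows that, if $\lambda_0\in(0,1)$ is small enough, then $Q^{k_0}(\eta\chi)\ge\frac12\eta P^{k_0}\chi\ge2\eta\chi$ for $0<\eta\le\lambda_0$. By monotonicity,
\begin{equation}\label{double}
Q^{k_0}(\eta\chi)\ge\min(2\eta,\lambda_0)\,\chi\qquad\text{for all }\eta\in(0,1].
\end{equation}

Assume that $v_N(x)\ge1$, and let $\chi$ be the indicator function of the cell of $x$. By \eqref{harnack}, $v_{N+j}\ge H^{-j}\chi$ for all $j\ge1$. By part a),
$$
u_{N+3+j}\ge c'N^{-1-1/\gamma}\chi\qquad\text{for }1\le j\le k_0,
$$
with $c'>0$ independent of $N$ and $u_0$. We iterate \eqref{double}, starting from each of these $k_0$ consecutive times. After at most $C\log(N+1)$ steps the solution is at least $\lambda_0$ in the cell, and it remains so at all later times.
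\end{proof}

\begin{remark}\label{examples}
{\rm
Let us check the hypotheses of Theorem~\ref{PER} for the equation $u_t+Au=f(t,x,u)$, with $\X=\R^n=\Z^n\times[0,1)^n$. Assume that $f$ is Lipschitz in $u$, that $f(t,x,1)\le0$, and that
$$
\mu(t,x)u-M_0u^{1+\gamma}\le f(t,x,u)\le\mu(t,x)u\qquad\text{for }0\le u\le1 .
$$
Here $\mu$ is bounded and may change sign. Assume also that $f$, $\mu$, and $A$ have period $1$ in each variable. Let $Q$ and $P$ be the time one maps of the equation and of $v_t+Av=\mu v$.

The solution with datum $g$ is at most $e^{\|\mu\|_\infty}\|g\|_\infty$ for $t\le1$. By comparison, $e^{-M\|g\|_\infty^\gamma}Pg\le Qg\le Pg$ for some $M$, and \eqref{kppmap} follows. Next, $P$ is comparable to $e^{-A}$, up to the factors $e^{\pm\|\mu\|_\infty}$. Thus it suffices to verify \eqref{harnack} for $e^{-A}$. If $A$ is a uniformly elliptic operator of second order with smooth coefficients, this is the parabolic Harnack inequality. If $A$ has a measurable symmetric jump kernel comparable to $|x-y|^{-n-2\alpha}$, then the kernels of $e^{-A}$ and $e^{-2A}$ are both comparable to $(1+|x-y|)^{-n-2\alpha}$ by \cite{CK}, and \eqref{harnack} follows again.
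}
\end{remark}

\end{document}
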